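\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\SmlSm}{\mathbf{SmlSm}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\lCor}{\mathbf{lCor}}
\newcommand{\PST}{\mathbf{PST}}
\newcommand{\NST}{\mathbf{NST}}
\newcommand{\HI}{\mathbf{HI}}
\newcommand{\RSC}{\mathbf{RSC}}
\newcommand{\logCI}{\mathbf{logCI}}
\newcommand{\DM}{\mathbf{DM}^{\mathrm{eff}}}
\newcommand{\logDM}{\mathbf{logDM}^{\mathrm{eff}}}
\newcommand{\logDA}{\mathbf{logDA}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\sNis}{\mathrm{sNis}}
\newcommand{\dNis}{\mathrm{dNis}}
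\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\ul}{\underline}
\newcommand{\ten}[1]{\overset{#1}{\otimes}}
\newcommand{\tl}{\ten{\log}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ct}{ct}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{problem}[prop]{Problem}
\newtheorem{para}[prop]{}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{prop}

\begin{document}

\title[Frobenius and logarithmic motives]{Frobenius and the tensor structure of\\ logarithmic motives in characteristic zero}
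\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reciprocity sheaves embed into the heart of the category of logarithmic motives. We show that in characteristic zero the tensor product of this heart does not extend that of R\"ulling, Sugiyama and Yamazaki: a tensor product of two or more non-zero connected commutative algebraic groups has reciprocity if and only if all factors are semi-abelian. The tensor square of the additive group contains all of $K\otimes K$ on a field $K$, and over $\Q$ it realizes the number of points modulo $p$ of every variety. We also prove that Hodge cohomology is not effective, so that the Hochschild--Kostant--Rosenberg filtration is not the slice filtration, and that reciprocity sheaves do not detect geometric logarithmic motives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Reciprocity sheaves can be multiplied in two ways: by means of modulus pairs, following R\"ulling, Sugiyama and Yamazaki \cite{RSY}, and inside the category of logarithmic motives, whose heart contains them. We compare the two products.

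The computations of \cite{RSY} were made in the hope that, like their $\A^1$-invariant models, they would turn out to take place in the heart of a tensor category of motives. The category proposed there is that of motives with modulus, and the category $\logDM(k)$ of Binda, Park and {\O}stv{\ae}r \cite{BPO} is named as a close relative. For the latter the question can now be asked precisely. Binda and Merici constructed its homotopy $t$-structure \cite{BM}, and Saito embedded reciprocity sheaves into the heart \cite{S}. In characteristic zero, the derived category of commutative algebraic groups up to isogeny embeds as well \cite{BMS}. In positive characteristic the Frobenius of $\G_a$ is an obstacle, as was already observed in \cite{RSY}. Our main finding is that logarithmic motives see the Frobenius in characteristic zero too.

Throughout the paper $k$ is a field of characteristic zero.

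\begin{para}
Let $\RSC_\Nis$ be the category of reciprocity sheaves over $k$ \cite{KSY}, and write $(F_1,\dots,F_r)_{\RSC}$ for the product defined in \cite{RSY}. It is a quotient of the tensor product of sheaves with transfers, so it is generated by traces of symbols, and the relations come from Weil reciprocity. By \cite[\S 5]{RSY} it agrees with Voevodsky's product on the subcategory $\HI_\Nis$ of $\A^1$-invariant sheaves, and for a field $K\supset k$ one has
\begin{equation}\label{eq:RSY}
(\G_a,\G_a)_{\RSC}(K)\cong (K\otimes_\Z K)/I_\Delta^2,\qquad
(\G_a,\G_m,\dots,\G_m)_{\RSC}\cong\Omega^n_{-/\Z}.
\end{equation}
Here $I_\Delta$ is the ideal of the diagonal, and $\G_m$ occurs $n$ times. See \cite{MS, HS} for later work on this product.
\end{para}

\begin{para}
Let $\logCI$ be the heart of $\logDM(k)$ and $\tl$ its tensor product. By a theorem of Merici \cite{Mer} we may view $\logCI$ as a full subcategory of the category $\NST$ of Nisnevich sheaves with transfers, so that
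\[\HI_\Nis\subset\RSC_\Nis\subset\logCI\subset\NST.\]
On algebraic groups, $\tl$ leaves $\RSC_\Nis$ as soon as one factor is not $\A^1$-invariant.

\begin{thm}\label{intro-1}
Let $G_1,\dots,G_r$, $r\ge2$, be non-zero connected commutative algebraic groups over $k$. Then $G_1\tl\cdots\tl G_r$ is a reciprocity sheaf if and only if all $G_i$ are semi-abelian.
\end{thm}

Thus both formulas \eqref{eq:RSY} fail for $\tl$, and no tensor structure on $\RSC_\Nis$ makes Saito's embedding monoidal. In fact the reciprocity relations disappear altogether.

\begin{thm}\label{intro-2}
Let $K\supset k$ be a field, and $k'$ the algebraic closure of $k$ in $K$.
\begin{enumerate}[label=(\arabic*)]
\item The symbol map $K\otimes_\Z K\to(\G_a\tl\G_a)(K)$ is injective. So is the natural map $(\G_a\ten{\PST}\G_a)(K)\to(\G_a\tl\G_a)(K)$ from the tensor product of presheaves with transfers.
\item The kernel of $K\otimes_\Z K^\times\to(\G_a\tl\G_m)(K)$ is contained in $K\otimes_\Z k'^\times$.
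\end{enumerate}
\end{thm}

So the first infinitesimal neighborhood of the diagonal in \eqref{eq:RSY} is replaced by the whole product. Theorem \ref{thm:symbols} is a version with an arbitrary second factor.
\end{para}

\begin{para}
There are also new generators, and they are of arithmetic nature. Put $\cA=\prod_p\F_p/\bigoplus_p\F_p$. Note that $(\G_a,\G_a)_{\RSC}(\Q)=\Q$.

\begin{thm}\label{intro-3}
Let $k=\Q$. There is a canonical homomorphism
\[\Phi:(\G_a\tl\G_a)(\Q)\to\cA\]
whose image contains $(\#X(\F_p))_p$ for every scheme $X$ of finite type over $\Z$. The group $(\G_a\tl\G_a)(\Q)$ is not generated by traces of symbols.
\end{thm}
\end{para}

\begin{para}
The second formula in \eqref{eq:RSY} suggests that $\Omega^n$ should be an $n$-fold Tate twist, and hence that the Hodge degree should be a slice degree. Binda, Park and {\O}stv{\ae}r constructed morphisms
\begin{equation}\label{eq:HKR}
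\tilde{\mathrm f}_n\mathbf{HH}(-/k)\to\Fil_n^{\mathrm{HKR}}\mathbf{HH}(-/k),\qquad n\in\Z,
\end{equation}
from the very effective slice filtration of Hochschild homology to its Hochschild--Kostant--Rosenberg filtration, in the $\P^1$-stable category $\logDA(k)$. They proved that the analogous morphisms for $p$-adic topological cyclic homology are equivalences in the $p$-complete Kummer \'etale category, assuming resolution of singularities \cite[Theorems 1.1, 1.3]{BPO2}.

\begin{thm}\label{intro-4}
\
\begin{enumerate}[label=(\arabic*)]
\item For $n\ge1$, neither $\Omega^n_{-/k}$ nor $\Omega^n_{-/\Z}$ lies in the localizing subcategory of $\logDM(k)$ generated by the $n$-fold Tate twists.
\item The spectrum in $\logDA(k)$ representing Hodge cohomology is not effective. None of the morphisms \eqref{eq:HKR} is an equivalence.
\end{enumerate}
\end{thm}

Finally, reciprocity sheaves do not even suffice to detect logarithmic motives.

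\begin{thm}\label{intro-5}
There is a non-zero geometric motive $N\in\logDM(k)$ such that $\Hom(N,F[i])=0$ for all $F\in\RSC_\Nis$ and all $i\in\Z$.
\end{thm}
\end{para}

\begin{para}
All five theorems rest on one construction. We reduce a smooth $k$-scheme modulo almost all primes at once and take differential forms on the reductions, with no bound on their degrees. This gives objects $\Omega^n_\infty$ of $\logCI$ on which the Frobenius and the Cartier operator make sense. The expression $a^p\omega$ is then a bilinear pairing in characteristic zero, and it has no modulus.

The underlying idea has a history. The rings $\Omega^0_\infty(X)$ are a variant of Kontsevich's reduction modulo an infinitely large prime \cite[\S2.2]{Ko}, and cycles on ultraproducts of schemes are studied in \cite{BS}. The closest precedent is due to Ayoub \cite{Ay}, who used Deligne--Illusie classes modulo almost all primes to show that the $\P^1$-localization of $\Omega^1$ carries a non-trivial arithmetic Kodaira--Spencer class. The elements of $\cA$ in Theorem \ref{intro-3} are of the kind that Rosen calls $\cA$-valued periods \cite{Ro}.

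Our results give lower bounds for the logarithmic tensor products. We do not compute these products completely; see Problem \ref{problem}. The results say nothing about the interpretation of \eqref{eq:RSY} by motives with modulus.
\end{para}

\section{Logarithmic sheaves and their tensor products}

\begin{para}
Let $\kappa$ be a perfect field. We use the conventions of \cite[\S2]{BMS}. An object of $\SmlSm=\SmlSm(\kappa)$ is a pair $X=(\ul X,\partial X)$ of a smooth separated $\kappa$-scheme of finite type and a strict normal crossing divisor, viewed as a log scheme. We put $X^\circ=\ul X\setminus\partial X$ and $\bcube=(\P^1,\infty)$, and we identify $\Sm$ with the pairs with empty boundary. The group $\lCor(X,Y)\subset\Cor(X^\circ,Y^\circ)$ is generated by the prime correspondences whose closure $V\subset\ul X\times\ul Y$ is finite over $\ul X$ and whose normalization $V^N$, with the log structure pulled back from $X$, maps to the log scheme $Y$.

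The category $\logDM(\kappa)$ is the $\bcube$-localization of the derived category of dividing Nisnevich sheaves on $\lCor$. The Tate object is defined by $M(\P^1)=\Z\oplus\Z(1)[2]$. The category $\logCI$ consists of the sheaves $F$ for which all presheaves $H^i_\dNis(-,F)$ are $\bcube$-invariant. For such $F$ we have $\Hom(M(X),F[i])=H^i_\dNis(X,F)$.
\end{para}

\begin{para}\label{facts}
We need the following results.
\begin{enumerate}[label=(\alph*)]
\item\label{f:div} For a presheaf $F$ on $\lCor$ we have
\[H^i_\dNis(X,a_\dNis F)=\varinjlim_Y H^i_\sNis(Y,a_\sNis F),\]
where $Y\in\SmlSm$ runs through the log modifications of $X$, and $\sNis$ is the strict Nisnevich topology \cite[Theorem 5.1.8]{BPO}.
\item\label{f:heart} The standard $t$-structure induces a $t$-structure on $\logDM(\kappa)$ with heart $\logCI$. For $F\in\logCI$, restriction to a dense open subscheme is injective \cite[Theorems 5.7, 5.10]{BM}.
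\item\label{f:ff} Restriction to $\Sm$ is an exact and fully faithful functor $\logCI\to\NST$, and $H^i(\A^1,F)=0$ for $F\in\logCI$ and $i>0$ \cite[Theorem 1.1, \S2]{Mer}. The essential image contains $\RSC_\Nis$ \cite{S}.
\item\label{f:hodge} The sheaf $\Omega^n:X\mapsto\Gamma(\ul X,\Omega^n_{\ul X/\kappa}(\log\partial X))$ is an object of $\logCI$, and its dividing Nisnevich cohomology is coherent Zariski cohomology \cite[\S9]{BPO}.
\item\label{f:DM} If $\kappa$ has characteristic zero, the localizing subcategory generated by the $M(X)$ with $\ul X$ proper is Voevodsky's category $\DM(\kappa)$, and its inclusion is $t$-exact \cite[\S8.2]{BPO}, \cite[\S5]{BM}.
\end{enumerate}
\end{para}

\begin{para}
From now on $\logCI$ refers to the base field $k$, and $\G_a=\cO=\Omega^0$. The tensor product of $\logDM(k)$ is right $t$-exact, and $\tl$ is the induced product on the heart. A morphism $F_1\tl\cdots\tl F_r\to H$ is the same as a family of multi-additive maps
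\[F_1(X_1)\times\dots\times F_r(X_r)\to H(X_1\times\dots\times X_r)\]
which is natural for $\lCor$ in each variable. Restricting the universal family to the diagonal, we get the \emph{symbols} $[a_1,\dots,a_r]\in(F_1\tl\cdots\tl F_r)(X)$ for $a_i\in F_i(X)$. For a field $K\supset k$ we put $F(K)=\varinjlim F(\Spec A)$, where $A\subset K$ runs through the smooth $k$-subalgebras.
\end{para}

\begin{lem}\label{lem:pairing}
Let $F_1,\dots,F_r,H\in\logCI$, with $H$ torsion-free. Let
\[\beta:F_1(X)\times\dots\times F_r(X)\to H(X),\qquad X\in\SmlSm,\]
be multi-additive maps which commute with pull-back along morphisms. Then there is a morphism $F_1\tl\cdots\tl F_r\to H$ sending $[a_1,\dots,a_r]$ to $\beta(a_1,\dots,a_r)$. If $r=1$, it suffices to give $\beta$ on $\Sm$.
\end{lem}
\begin{proof}
Pulling back along the projections turns $\beta$ into an external pairing. We have to check that it commutes with a correspondence, say $V\in\lCor(X_1',X_1)$. Since $k$ has characteristic zero, there is a finite \'etale cover $U$ of a dense open subset of $X_1'^\circ$ such that the composite of $V$ with $u:U\to X_1'$ is a linear combination of morphisms. The required identity therefore holds after applying $(u\times\mathrm{id})^*$. This map is injective on $H$, by \ref{facts}\ref{f:heart} and because pull-back along a finite \'etale cover followed by the transfer is multiplication by the degree. For $r=1$ the same argument produces a morphism in $\NST$ from a map given on $\Sm$, and we apply \ref{facts}\ref{f:ff}.
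\end{proof}

\section{Differential forms modulo large primes}

In this section we construct the sheaves $\Omega^n_\infty$ and study the Frobenius and the Cartier operator on them.

\begin{para}
Let $R$ run through the finitely generated subrings of $k$, and let $|R|$ be the set of closed points of $\Spec R$. For $s\in|R|$ the residue field $\kappa(s)$ is finite, and we write $p=p(s)$ for its characteristic. An inclusion $R\subset R'$ induces a map $|R'|\to|R|$.

Any object $X$ of finite presentation over $k$ has a model over some $R$, which is unique after enlarging $R$. We write $X_s$ for its fiber at $s$. A statement holds \emph{for almost all $s$} if it holds for all $s\in|R|$ once $R$ is large enough. For example, if $X\in\SmlSm(k)$, then $X_s\in\SmlSm(\kappa(s))$ for almost all $s$. In the same sense elementary Nisnevich squares specialize to such squares. Log modifications, being locally pulled back from toric modifications, specialize to log modifications.
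\end{para}

\begin{lem}\label{lem:spec}
A correspondence $V\in\lCor(X,Y)$ specializes, for almost all $s$, to an element $V_s\in\lCor(X_s,Y_s)$ which is generically \'etale over $X_s$. For $W\in\lCor(Y,Z)$ we have $(W\circ V)_s=W_s\circ V_s$ for almost all $s$.
\end{lem}
\begin{proof}
We may assume that $V$ and $W$ are prime. Spread out the closure of $V$, its normalization $V^N$, and the morphism of log schemes $V^N\to Y$. Since $k$ has characteristic zero, $V^N$ is geometrically normal and generically \'etale over $X$. Hence for almost all $s$ the fiber $(V^N)_s$ is the normalization of $V_s$, and each of its components is finite, surjective and generically \'etale over a component of $X_s$. This proves the first assertion.

Composition is computed on the interiors. There $W\circ V$ is the alternating sum of the cycles of the finitely many coherent sheaves $p_{13*}\mathcal Tor_i(\cO_{V\times Z},\cO_{X\times W})$. By generic flatness these sheaves commute with specialization for almost all $s$, and so do filtrations of them by ideal sheaves of integral subschemes. These subschemes have reduced fibers of the same pure dimension for almost all $s$. So their cycles commute with specialization as well.
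\end{proof}

\begin{defn}
For $X\in\SmlSm(k)$ we set
\[\Omega^n_\infty(X)=\varinjlim_R\prod_{s\in|R|}\Omega^n(X_s),\qquad \cO_\infty=\Omega^0_\infty.\]
The transition maps are the pull-backs along the extensions of residue fields. A correspondence $V$ acts by $(V_s^*)_s$, see \ref{facts}\ref{f:hodge}.
\end{defn}

The operators $V_s^*$ commute with the transition maps. Indeed, $V_s$ becomes a linear combination of morphisms after a dominant \'etale base change, and such a base change is injective on forms. So $\Omega^n_\infty$ is a presheaf on $\lCor$ by Lemma \ref{lem:spec}. It takes values in $\Q$-vector spaces. For $k=\Q$ we have $\cO_\infty(\Q)=\cA$.

\begin{prop}\label{prop:logCI}
We have $\Omega^n_\infty\in\logCI$, and
\begin{equation}\label{eq:coh}
H^i_\dNis(X,\Omega^n_\infty)=\varinjlim_R\prod_{s\in|R|}H^i_\Zar(X_s,\Omega^n).
\end{equation}
\end{prop}
\begin{proof}
Let $E(X_s)$ be the complex of global sections of the Zariski Godement resolution of $\Omega^n$ on $X_s$, and put $E(X)=\varinjlim_R\prod_sE(X_s)$. This is a presheaf of complexes on $\SmlSm(k)$. Products and filtered colimits of abelian groups are exact, so $H^i(E(X))$ is the right hand side of \eqref{eq:coh}.

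For the same reason $E$ sends elementary strict Nisnevich squares to homotopy cartesian squares, since coherent cohomology does. By the Brown--Gersten theorem for the Nisnevich topology \cite[\S3, Proposition 1.16]{MV}, $E(X)$ computes the hypercohomology of the associated complex of sheaves. Now $H^0(E)=\Omega^n_\infty$, and for $i>0$ the presheaf $H^i(E)$ vanishes on affine objects. Hence $\Omega^n_\infty$ is a strict Nisnevich sheaf, and \eqref{eq:coh} holds with $\sNis$ in place of $\dNis$.

By \ref{facts}\ref{f:hodge} over the fields $\kappa(s)$, the right hand side of \eqref{eq:coh} does not change when $X$ is replaced by a log modification or by $X\times\bcube$. We conclude by \ref{facts}\ref{f:div}.
\end{proof}

\begin{para}\label{para:Phi}
Reduction gives a morphism $\iota:\Omega^n\to\Omega^n_\infty$, which we often omit from the notation. There is a second ring homomorphism
\[\varphi:\cO\to\cO_\infty,\qquad a\mapsto(a_s^{p(s)})_s.\]
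By Lemma \ref{lem:pairing} we obtain morphisms in $\logCI$
\[d:\Omega^n_\infty\to\Omega^{n+1}_\infty,\qquad
\Phi:\G_a\tl\Omega^n\to\Omega^n_\infty,\quad[a,\omega]\mapsto\varphi(a)\,\omega.\]
To see that $\Phi$ loses nothing we use the Wronskian criterion, in the following form.
\end{para}

\begin{lem}\label{lem:wronski}
\
\begin{enumerate}[label=(\arabic*)]
\item Let $E$ be a field with commuting derivations $\partial_1,\dots,\partial_d$ and field of constants $L$. Let $e_1,\dots,e_r\in E^m$ be linearly independent over $L$. Then there are monomials $D_i$ in the $\partial_\nu$ and coordinate projections $\pi_i$ such that $\det(\pi_iD_ie_j)_{1\le i,j\le r}\ne0$.
\item Let $K\supset\bar k$ be algebraically closed, and let $e_1,\dots,e_r\in\Omega^n_{K/k}$ be linearly independent over $\bar k$. If $c_j\in\cO_\infty(K)$ satisfy $dc_j=0$ and $\sum c_je_j=0$, then all $c_j$ vanish.
\end{enumerate}
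\end{lem}
\begin{proof}
(1) The vectors $c\in E^r$ with $\sum c_jDe_j=0$ for all monomials $D$ form a subspace which is stable under the $\partial_\nu$. If it were non-zero, a vector in it with minimal support and one entry equal to $1$ would lie in $L^r$. Hence it is zero, which is the claim.

(2) All the data and equations are defined over a subalgebra $A\subset K$ which is \'etale over a polynomial ring over $k$. The partial derivatives act on $\cO_\infty(A)$ and kill the $c_j$. After localizing $A$, the determinant from (1) is invertible. Now apply the $\pi_iD_i$ to $\sum c_je_j=0$.
\end{proof}

\begin{prop}\label{prop:dense}
For every field $K\supset k$ the map
\[K\otimes_\Q\Omega^n_{K/k}\to\Omega^n_\infty(K),\qquad a\otimes\omega\mapsto\varphi(a)\,\omega,\]
is injective.
\end{prop}
\begin{proof}
Since $\Omega^n_\infty(K)=\cO_\infty(K)\otimes_K\Omega^n_{K/k}$, we may assume $n=0$. Suppose that $\xi=\sum a_i\otimes b_i\ne0$ lies in the kernel. Then there is a finitely generated ring $B\subset K$ containing the $a_i$ and $b_i$ such that
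\begin{equation}\label{eq:vanish}
\textstyle\sum_ia_i(x)^{p(x)}b_i(x)=0\quad\text{for all closed points }x\in\Spec B.
\end{equation}
This remains true if we replace $B$ by any larger finitely generated domain. So we may assume that the algebraic closure $L$ of $\Q$ in $E=\Frac B$ is Galois over $\Q$.

The ring $E\otimes_\Q E$ is the product, over $\sigma\in\Gal(L/\Q)$, of its quotients by the relations $\ell a\otimes b=a\otimes\sigma(\ell)b$, $\ell\in L$. Fix $\sigma$ such that $\xi$ has non-zero image in the corresponding quotient. Let $e_1,\dots,e_r$ be an $L$-basis of the span of the $b_i$, and write
\[b_i=\textstyle\sum_j\sigma(\ell_{ij})e_j,\qquad c_j=\sum_i\ell_{ij}a_i,\qquad \ell_{ij}\in\cO_L[1/N].\]
The image of $\xi$ is $\sum c_j\otimes e_j$, so we may assume $c_1\ne0$. Choose a transcendence basis $t_1,\dots,t_d$ of $E/\Q$. Lemma \ref{lem:wronski}(1), applied to the $\partial/\partial t_\nu$, gives $w=\det(D_ie_j)\ne0$. Enlarging $B$ inside $E$, we may assume that $B$ is \'etale over $\Z[t_1,\dots,t_d]$ and contains $\cO_L[1/N]$, the $e_j$, $w^{-1}$ and $c_1^{-1}$.

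By Chebotarev's theorem there is an unramified prime $\fp\mid p$ of $L$, with Frobenius element $\sigma$, such that $B/\fp B\ne0$. In $B/\fp B$ we have
\[u:=\textstyle\sum_ia_i^pb_i=\sum_jc_j^pe_j,\qquad D_iu=\sum_jc_j^pD_ie_j.\]
As $w$ and $c_1$ are units, $u\ne0$. The ring $B/\fp B$ is reduced and of finite type over $\F_p$, so $u$ is non-zero at some closed point. This contradicts \eqref{eq:vanish}.
\end{proof}

\begin{para}\label{para:Cartier}
Put $Z^n_\infty=\Ker(d:\Omega^n_\infty\to\Omega^{n+1}_\infty)$. The logarithmic Cartier operators of the $X_s$ commute with pull-backs. By Lemma \ref{lem:pairing} they define a morphism $C:Z^n_\infty\to\Omega^n_\infty$, whose kernel we call $B^n_\infty$. By the Cartier isomorphism \cite[Theorem 4.12]{Ka} we have $B^0_\infty=0$, and the sequences
\begin{equation}\label{eq:Cartier}
\begin{gathered}
0\to B^n_\infty\to Z^n_\infty\xrightarrow{C}\Omega^n_\infty\to0,\\
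0\to Z^n_\infty\to\Omega^n_\infty\xrightarrow{d}B^{n+1}_\infty\to0
\end{gathered}
\end{equation}
are exact in $\logCI$. Indeed, on each $X_s$ the corresponding sequences are exact sequences of coherent modules over $\cO^p$. So \eqref{eq:Cartier} is exact on sections over every affine $X$.

Let $E$ be one of $\Omega$, $\Omega_\infty$, $Z_\infty$, $B_\infty$, with $E^n=0$ for $n<0$. The complex
\[\mathcal T=[\,\Z(\A^1\setminus0)\to\Z(\A^1)\oplus\Z(\P^1\setminus0)/\Z(\infty)\,],\]
placed in degrees $-1$ and $0$, is a resolution of the sheaf $\Z(\P^1)/\Z(\infty)$. The formula $\omega\otimes t\mapsto\omega\wedge\dlog t$ defines maps of complexes
\begin{equation}\label{eq:bond}
E^{n-1}\otimes\mathcal T\to E^n[1],
\end{equation}
which commute with $\iota$ and with all maps in \eqref{eq:Cartier}.
\end{para}

\begin{lem}\label{lem:PBF}
For all $i$ and $n$, the maps \eqref{eq:bond} induce isomorphisms
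\[H^{i-1}(X,E^{n-1})\cong\Ker\bigl(\infty^*:H^i(X\times\P^1,E^n)\to H^i(X,E^n)\bigr).\]
\end{lem}
\begin{proof}
For $E=\Omega$ this is the K\"unneth formula. The same formula over the fields $\kappa(s)$ and \eqref{eq:coh} give the case $E=\Omega_\infty$. By \eqref{eq:Cartier} and the five lemma we obtain the statement successively for $Z^0_\infty,B^1_\infty,Z^1_\infty,B^2_\infty,\dots$
\end{proof}

\begin{lem}\label{lem:nolift}
Let $n\ge1$. There is no morphism of abelian sheaves $\rho:\Omega^n_{-/\Z}\to Z^n_\infty$ on $\Sm$ such that $C\rho$ is the natural map to $\Omega^n_\infty$. A fortiori the same holds for $\Omega^n_{-/k}$.
\end{lem}
\begin{proof}
Let $x,y_2,\dots,y_n$ be the coordinates of $\A^n$, and put $dy=dy_2\wedge\dots\wedge dy_n$. Write $\rho(dx\wedge dy)=g(x,y)\,dx\wedge dy$ with $g\in\cO_\infty(\A^n)$. Additivity and naturality give, on $\A^{n+1}$,
\[g(x+x',y)\,(dx+dx')\wedge dy=g(x,y)\,dx\wedge dy+g(x',y)\,dx'\wedge dy.\]
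Hence $g$ does not depend on $x$. Then $g\,dx\wedge dy=d(xg\,dy)$ is killed by $C$, whereas $dx\wedge dy$ is non-zero in $\Omega^n_\infty(\A^n)$.
\end{proof}

The last lemma of this section says that integration over the compact torus is a logarithmic zero-cycle. Let $T=(\A^1\setminus0)^d$. An element $a\in\cO_\infty(T)$ is a family of Laurent polynomials, and $\ct(a)\in\cO_\infty(k)$ denotes the family of their constant terms.

\begin{lem}\label{lem:ct}
For every dense open $U\subset T$ there is a morphism $\mu:\Z\to M(U)$ in $\logDM(k)$ such that $\mu^*(a|_U)=\ct(a)$ for all $a\in\cO_\infty(T)$.
\end{lem}
\begin{proof}
We argue by induction on $d$, the case $d=0$ being trivial. Write $T=T'\times(\A^1\setminus0)$, with last coordinate $t$. After shrinking, $U=\{f\ne0\}$ with $f\in\cO(T')[t]$ and $f(0)\ne0$. Put
\[S=\{f(0)\ne0\}\subset T',\qquad V=\{f\ne0\}\subset\A^1_S,\qquad W=\P^1_S\setminus0_S.\]
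Then $V\cup W=\P^1_S$ and $V\cap W\subset U$. The sections $0_S$ and $\infty_S$ induce the same map $M(S)\to M(\P^1_S)$, since both factor through $S\times(\P^1,1)\cong S\times\bcube$. By the Mayer--Vietoris triangle
\[M(V\cap W)\to M(V)\oplus M(W)\to M(\P^1_S)\]
there is a morphism $\nu:M(S)\to M(V\cap W)$ whose composite to $M(V)$ is $0_S$ and whose composite to $M(W)$ is $\infty_S$.

Write $a=a_++a_-$, where $a_+$ collects the non-negative and $a_-$ the negative powers of $t$. Then $a_+$ extends to $V$, and $a_-$ extends to $W$ and vanishes along $\infty_S$. Hence $\nu^*a=a_+(0)|_S$. It remains to compose $\nu$ with the morphism $\Z\to M(S)$ given by the induction hypothesis.
\end{proof}

\section{Applications}

\subsection{Relations between symbols}

\begin{thm}\label{thm:symbols}
Let $\eta:F\to\Omega^n$ be a morphism in $\logCI$ and $K\supset k$ a field. Then the kernel of the symbol map
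\[K\otimes_\Z F(K)\to(\G_a\tl F)(K)\]
is contained in $K\otimes_\Z\Ker(\eta:F(K)\to\Omega^n_{K/k})$.
\end{thm}
\begin{proof}
The composite of the symbol map with $\Phi\circ(\mathrm{id}\otimes\eta)$ sends $a\otimes b$ to $\varphi(a)\eta(b)$. Apply Proposition \ref{prop:dense} and the flatness of $K$ over $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-2}]
The statements about the symbol maps are the cases $\eta=\mathrm{id}:\G_a\to\Omega^0$ and $\eta=\dlog:\G_m\to\Omega^1$. The presheaf $P=\G_a\ten{\PST}\G_a$ has transfers and is uniquely divisible, so $P(K)$ injects into $P(\bar K)$. The symbol map $\bar K\otimes\bar K\to P(\bar K)$ is surjective, since a finite correspondence from $\Spec\bar K$ is a linear combination of morphisms. Its composite to $(\G_a\tl\G_a)(\bar K)$ is injective. Hence $P(K)$ injects into $(\G_a\tl\G_a)(\bar K)$, and so into $(\G_a\tl\G_a)(K)$.
\end{proof}

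\begin{remark}
The presentation of $\Omega^1_{K/\Z}$ behind \eqref{eq:RSY} rests on Cathelineau's relation $a\otimes a+(1-a)\otimes(1-a)=0$ \cite{Ca}. By Theorem \ref{intro-2} this relation fails in $\G_a\tl\G_m$ whenever $a$ is transcendental over $k$. Its image in $\Omega^1_\infty$ is
\[a^p\dlog a+(1-a)^p\dlog(1-a)=-d\Bigl(\sum_{j=1}^{p-1}\frac{a^j}{j}\Bigr),\]
which up to sign is the differential of Kontsevich's finite logarithm \cite{EG}.
\end{remark}

\subsection{Tensors of algebraic groups}

\begin{lem}\label{lem:char}
Let $G$ be a connected commutative algebraic group over $k$ which is not semi-abelian. Then there are a subgroup $\G_a\subset G$ and a morphism $h:G\to\cO_\infty$ in $\logCI$ with $d\circ h=0$ whose restriction to $\G_a$ is given by a family $(P_s)_s$ of non-constant polynomials.
\end{lem}
\begin{proof}
By Chevalley's theorem $G$ is an extension of a semi-abelian variety by a vector group $V\ne0$. Choose a line $\G_a\subset V$ and spread everything out over some $R$. Let $s\in|R|$. Multiplication by $p$ kills $V_s$, so its image $pG_s$ is semi-abelian. Hence $V_s\cap pG_s$ is finite, and $V_s\to G_s/pG_s$ is an isogeny. The target is a smooth connected unipotent group killed by $p$, hence a vector group \cite[VII, Proposition 11]{Se}. One of its coordinates is non-constant on the chosen line. Let $h_s:G_s\to\G_a$ be the $p$-th power of this coordinate. The family $(h_s)_s$ defines $h$ by Lemma \ref{lem:pairing}.
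\end{proof}

\begin{thm}\label{thm:norec}
Let $G$ be as in Lemma \ref{lem:char}. Let $F\in\logCI$ admit a non-zero morphism $\eta:F\to\Omega^n$ with $n\ge1$. Then $G\tl F$ is not a reciprocity sheaf.
\end{thm}
\begin{proof}
Choose $Y\in\Sm$ and $b\in F(Y)$ with $\omega=\eta(b)\ne0$. After passing to a suitable locally closed subscheme, $Y$ is affine, connected and \'etale over $\A^n$, with coordinates $x,y_2,\dots,y_n$, and
\[\omega=u\,dx\wedge dy_2\wedge\dots\wedge dy_n,\qquad u\in\cO(Y)^\times.\]
View $x$ as a section of $\G_a\subset G$. We assume that $\alpha=[x,b]\in(G\tl F)(Y)$ has a modulus and derive a contradiction.

\smallskip\noindent{\bf Step 1.} We write down a reciprocity relation. Let $K_0$ be an algebraic closure of $k(y_2,\dots,y_n)$. Let $\Gamma^\circ$ be a component of the curve $Y\times_{\A^{n-1}}\Spec K_0$, and $\Gamma$ its smooth completion. Pulling back the modulus and enlarging it, we find an effective divisor $D$ with support $\Gamma\setminus\Gamma^\circ$ such that, for every algebraically closed $K\supset K_0$, the map $c\mapsto\alpha(c)$ on zero-cycles of $\Gamma^\circ_K$ factors through $\Pic(\Gamma_K,D_K)$.

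Let $g$ be the dimension of the generalized Jacobian of $(\Gamma,D)$. The map $(\Gamma^\circ)^m\to\Pic^m(\Gamma,D)$ is dominant for $m\ge g$ \cite[V]{Se}. Choose $c_0\in\Gamma^\circ(K_0)$, and points $c_1,\dots,c_{g+1}\in\Gamma^\circ(K)$ which are generic and independent over $K_0$. The class of $(2g+1)c_0-c_1-\dots-c_{g+1}$ is then a generic point of $\Pic^g(\Gamma,D)$. So it equals $c_{g+2}+\dots+c_{2g+1}$ for suitable $c_i\in\Gamma^\circ(K)$, and we get
\[\sum_{i=1}^{2g+1}\alpha(c_i)=(2g+1)\,\alpha(c_0).\]

\smallskip\noindent{\bf Step 2.} Apply the morphism $G\tl F\to\Omega^n_\infty$, $[a,b]\mapsto h(a)\eta(b)$. Put $x_i=x(c_i)\in K$ and $\omega_i=\omega(c_i)\in\Omega^n_{K/k}$. We have $\omega_0=0$, since $K_0$ has transcendence degree $n-1$ over $k$. Thus
\begin{equation}\label{eq:rel}
\sum_{i=1}^{2g+1}h(x_i)\,\omega_i=0\quad\text{in }\Omega^n_\infty(K).
\end{equation}
The elements $x_1,\dots,x_{g+1},y_2,\dots,y_n$ are algebraically independent over $k$, so $\omega_1,\dots,\omega_{g+1}$ are linearly independent. Hence the $\bar k$-span of all the $\omega_i$ carries a non-zero linear form $\lambda$ which kills the $g$ vectors $\omega_{g+2},\dots,\omega_{2g+1}$. Expand \eqref{eq:rel} in a basis of this span for which $\lambda$ is a coordinate. Since $dh(x_i)=0$, Lemma \ref{lem:wronski}(2) gives
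\[\sum_{i=1}^{g+1}\lambda(\omega_i)\,h(x_i)=0\quad\text{in }\cO_\infty(K),\]
where the constants $\lambda(\omega_i)\in\bar k$ are not all zero.

This equation holds on a smooth $k$-scheme $X$ on which $x_1,\dots,x_{g+1}$ are part of a system of \'etale coordinates. For almost all $s$ they remain algebraically independent on each component of $X_s$, and the non-zero $\lambda(\omega_i)$ reduce to non-zero constants there. As $P_s$ is non-constant, $\sum\lambda(\omega_i)P_s(x_i)\ne0$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-1}]
The subcategory $\DM(k)$ in \ref{facts}\ref{f:DM} is stable under tensor products. So if all $G_i$ are semi-abelian, their product lies in $\HI_\Nis\subset\RSC_\Nis$. Conversely, assume that $G_1$ is not semi-abelian. A non-zero invariant differential on $G_i$ defines a morphism $G_i\to\Omega^1$. The wedge product of these gives a morphism $G_2\tl\cdots\tl G_r\to\Omega^{r-1}$, which is non-zero on the tautological section over $G_2\times\dots\times G_r$. Now apply Theorem \ref{thm:norec}.
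\end{proof}

\subsection{The tensor square of the additive group}
In this subsection $k=\Q$, and $\Phi:\G_a\tl\G_a\to\cO_\infty$ is the morphism from \ref{para:Phi}. For a non-zero $f\in\Q[x_1^{\pm1},\dots,x_d^{\pm1}]$ and $u,v\in\Z^d$, let $h_{u,v}(f)\in\cA$ be the family of the coefficients of $x^{pu-v}$ in $f^{p-1}$. Among these are the entries of the Hasse--Witt matrices of the hypersurface $f=0$.

\begin{prop}\label{prop:HW}
Every $h_{u,v}(f)$ lies in the image of $\Phi:(\G_a\tl\G_a)(\Q)\to\cA$.
\end{prop}
\begin{proof}
Let $U=\{f\ne0\}\subset T$, and consider the symbol
\[\alpha=[x^{-u}f,\;x^vf^{-1}]\in(\G_a\tl\G_a)(U).\]
Then $\Phi(\alpha)$ is the restriction of $(x^{v-pu}f^{p-1})_p\in\cO_\infty(T)$. With $\mu$ as in Lemma \ref{lem:ct} we get $\Phi(\mu^*\alpha)=\mu^*\Phi(\alpha)=h_{u,v}(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-3}]
Let $\Delta$ be the Newton polytope of $f$. For almost all $p$ we have the classical congruence
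\[\#U(\F_p)\equiv\sum_{x\in T(\F_p)}f(x)^{p-1}\equiv(-1)^d\sum_{u\in\Delta\cap\Z^d}h_{u,u}(f)_p\pmod p.\]
So the point count of $U$ lies in the image of $\Phi$. This includes $U=T$, so the same holds for the hypersurface $T\setminus U$. The class of $(\#X(\F_p))_p$ in $\cA$ depends only on $X_\Q$ and is additive in stratifications. Every integral $\Q$-variety is birational to a hypersurface in a torus. The first assertion follows by induction on the dimension.

Next let $\xi$ be a sum of traces of symbols. Over some finite Galois extension $L/\Q$ it becomes $\sum[a_i,b_i]$ with $a_i,b_i\in L$. For almost all primes $\fp\mid p$ of $L$ we then have $\Phi(\xi)_p\equiv\sum\sigma(a_i)b_i$ modulo $\fp$, where $\sigma$ is the Frobenius element of $\fp$. Only finitely many algebraic numbers occur on the right. Hence $\Phi(\xi)$ is a root of a non-zero polynomial $Q\in\Z[t]$; cf.\ \cite{Ro}.

It remains to see that the image of $\Phi$ contains an element which is not such a root. Take $(a_p)_p$, where $a_p=p+1-\#E(\F_p)$ for the elliptic curve $E:y^2=x^3-x$. Transcendence statements of this kind are due to Luca and Zudilin \cite{LZ}; we include the short argument. Suppose $p\mid Q(a_p)$ for almost all $p$, and consider the primes $p\le z$ with $p\equiv1\bmod4$. For these $p-(a_p/2)^2$ is a square, so only $O(\sqrt z)$ of them satisfy $Q(a_p)=0$. Almost all the others divide the product of the non-zero values $Q(a)$ with $a\in\Z$, $|a|\le2\sqrt z$. This product has $O(\sqrt z\log z)$ prime factors, which contradicts the prime number theorem for arithmetic progressions.
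\end{proof}

\begin{problem}\label{problem}
Is $\Phi$ injective on $(\G_a\tl\G_a)(\Q)$, and is its image spanned by matrix entries of the Frobenius on the groups $H^i(X,\cO)$, for $X$ proper over $\Q$? Are there any relations between the symbols $[a,c]\in(\G_a\tl\G_m)(K)$ with $c$ constant, apart from bilinearity?
\end{problem}

\subsection{Tate twists and Hodge cohomology}

\begin{proof}[Proof of Theorem \ref{intro-4}]
(1) Applying Lemma \ref{lem:PBF} $n$ times gives
\[\Hom(M(X)(n),B^n_\infty[i])\cong H^{i+n}(X,B^0_\infty)=0\]
for all $X$ and $i$. Let $F$ be $\Omega^n_{-/k}$ or $\Omega^n_{-/\Z}$. If $F$ lay in the localizing subcategory generated by the $M(X)(n)$, we would have $\Hom(F,B^n_\infty[1])=0$. By \eqref{eq:Cartier} the natural map $F\to\Omega^n_\infty$ would then lift to $Z^n_\infty$, contrary to Lemma \ref{lem:nolift}.

(2) An object of $\logDA(k)$ is a sequence of $\bcube$-local complexes $E_n$ of dividing Nisnevich sheaves together with equivalences $E_n\simeq\Omega_{\P^1}E_{n+1}$. It is effective if it lies in the localizing subcategory generated by the suspension spectra of the objects of $\SmlSm$. By Lemma \ref{lem:PBF}, the maps \eqref{eq:bond} make the sequences $(E^n[n])_{n\ge0}$ into spectra $\mathbf\Omega$, $\mathbf\Omega_\infty$, $\mathbf Z_\infty$, $\mathbf B_\infty$. The first one represents Hodge cohomology. We have a morphism $\iota:\mathbf\Omega\to\mathbf\Omega_\infty$ and a fiber sequence
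\[\mathbf B_\infty\to\mathbf Z_\infty\xrightarrow{C}\mathbf\Omega_\infty.\]
Since $B^0_\infty=0$, every morphism from an effective spectrum to $\mathbf B_\infty[1]$ vanishes. If $\mathbf\Omega$ were effective, $\iota$ would therefore lift to $\mathbf Z_\infty$. Passing to cohomology sheaves in level one, we would get a lift $\Omega^1\to Z^1_\infty$, again contrary to Lemma \ref{lem:nolift}.

Finally, $\Fil^{\mathrm{HKR}}_n\simeq\Fil^{\mathrm{HKR}}_0(n)[2n]$, and the cofiber of $\Fil^{\mathrm{HKR}}_1\to\Fil^{\mathrm{HKR}}_0$ is $\mathbf\Omega$; see \cite{BPO2}. The source of \eqref{eq:HKR} is the $n$-fold twist of an effective spectrum. So if \eqref{eq:HKR} were an equivalence for one $n$, then $\Fil^{\mathrm{HKR}}_0$ and $\Fil^{\mathrm{HKR}}_1$ would be effective, and hence so would $\mathbf\Omega$.
\end{proof}

\subsection{A motive orthogonal to reciprocity sheaves}

\begin{proof}[Proof of Theorem \ref{intro-5}]
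Write $M(\A^1)=\Z\oplus\widetilde M(\A^1)$ using the origin, and let $m$ be the endomorphism of $\widetilde M(\A^1)$ induced by $x\mapsto2x$. Let $N$ be the cone of $m-1$. For $F\in\logCI$ put $\widetilde F(\A^1)=\Ker(0^*:F(\A^1)\to F(k))$. By \ref{facts}\ref{f:ff}, the groups $\Hom(N,F[i])$ are the cohomology groups of the two-term complex
\[\widetilde F(\A^1)\xrightarrow{m^*-1}\widetilde F(\A^1).\]
For $F=\cO_\infty$ the non-zero section $(x^{p(s)-1})_s$ lies in the kernel, by Fermat's little theorem. Hence $N\ne0$, even with rational coefficients.

Now let $F\in\RSC_\Nis$. Every section of $\widetilde F(\A^1)$ has modulus $(\P^1,n\infty)$ for some $n$. By \cite[Theorem 1.1]{RY} it factors uniquely through the generalized Jacobian of this pair. In characteristic zero this Jacobian is $\G_a^{n-1}$, and the map from $\A^1$ is $x\mapsto(x,x^2,\dots,x^{n-1})$. Therefore
\[\widetilde F(\A^1)=\bigoplus_{j\ge1}\Hom_\NST(\G_a,F),\]
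and $m^*-1$ acts on the $j$-th summand by $2^j-1$. The summands are $\Q$-vector spaces, so $m^*-1$ is bijective.
\end{proof}

\end{document}
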